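# Regular cost functions are maximal: Lindström theorems for cost monadic logic over words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cost monadic logic adds one measure, cardinality, to monadic second-order logic, and the existence of bounds is decidable for it. We ask which other measures can be added. Let $f$ be a function from words to $\mathbb N\cup\{\infty\}$ whose level sets $\{u: f(u)\le n\}$ are regular. We prove that domination stays decidable after adding the predicate $f\le N$ if and only if $f$ is a regular cost function, in which case the predicate brings nothing new. This holds over finite and over infinite words. Over finite words, the assumption on level sets can be dropped if the predicate may substitute one word into another. The proofs involve a Burnside theorem for stabilisation monoids, and yield a Myhill–Nerode theorem for arbitrary cost functions.

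## 1. Introduction

Colcombet begins [Col13] by observing that he knows of no quantitative theory, other than regular cost functions, in which automata, monoids, expressions and monadic logic remain equivalent. He also lists the closure and decision properties which a class of functions needs in order to solve a monadic logic. This paper proves that these properties essentially determine the class:

> closed under the logical operations + regular at each fixed bound + decidable domination
> = regular cost functions.

The second condition holds for any resource which, once bounded by a constant, leaves a finite automaton. Counters with arbitrary operations, the height of a stack and the length of a work tape are examples. Thus, for all such models at once, the theory of [Col13] is the largest possible.

### 1.1. Related works

Regular cost functions [Col09, Col13] unify the limitedness results behind the solutions of the star-height problem [Has82, Kir05]. They have been carried over to finite trees [CL10] and to infinite words [VB11, KV12]. In the other direction, allowing boundedness to be freely quantified and negated gives the undecidable logic MSO+U [BPT16].

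Maximality theorems for logics go back to Lindström [Lin69]. For monadic logic, the known results concern languages. Bès [Bès13] treats cardinality relations. Zetzsche, Kuske and Lohrey [ZKL17] show that a non-regular language of finite words generates the arithmetical hierarchy under Boolean operations and rational transductions. Bojańczyk, Kelmendi, Stefański and Zetzsche [BKSZ20] show that adding a non-regular $\omega$-language with a neutral letter makes monadic logic undecidable.

The last two works are the closest to ours. From the first we take the idea of matching positions by means of residuals, and from the second the idea of testing many factors in parallel. Neither proof applies to cost functions. Both use complementation. The first needs infinitely many residuals, which a non-regular cost function may fail to provide (Example 2.2). The second ends by defining boundedness, which in our setting is the decidable feature.

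Syntactic congruences for cost functions already known to be regular appear in [CKL10, Kup14], and infinite stabilisation algebras in [DKP16]. Toruńczyk [Tor12] characterises regularity for sets of profinite words by a finite-index condition together with a density condition on $\omega$-terms. Nonstandard analysis was brought to the subject in [Col13b]. The rules of Section 4 were suggested by block pumping [EPR81], and Section 3.4 adapts the classical use of uniform recurrence in Burnside problems [dLV99].

### 1.2. Survey of the results

*Maximality.* Theorem 2.3 is the result announced in the abstract, and Theorem 4.6 is its counterpart for infinite words. For a non-regular $f$, the valid dominations are not even recursively enumerable.

*A Myhill–Nerode theorem.* We attach a syntactic monoid to every function on words. Theorem 2.4 shows that it is finite exactly when the function is a regular cost function. It also gives a maximality statement with no assumption on level sets.

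*A Burnside theorem.* A finitely generated stabilisation monoid is finite as soon as its underlying ordered monoid is separated by quotients of bounded size (Theorem 3.1). These quotients need not respect stabilisation.

### 1.3. Content of this paper

Section 2 defines the logics and states the main theorems. Section 3 contains the algebra. Section 4 extracts finiteness properties from decidability and completes the proofs. Section 5 describes the case which remains open.

## 2. Logic

Words are finite until Section 4.6. Functions take their values in $\mathbb N\cup\{\infty\}$. We write $f\preccurlyeq g$ if $f$ is bounded on every set on which $g$ is bounded, and $f\approx g$ if $f\preccurlyeq g\preccurlyeq f$. A *cost function* is a class of $\approx$.

### 2.1. Extending cost monadic logic

Cost monadic logic is monadic second-order logic with the atoms $|X|\le N$, which must occur positively. The value $[\![\varphi]\!](u)$ of a sentence is the least $n$ such that $u$ satisfies $\varphi$ for $N=n$, or $\infty$ if there is none. *Regular* cost functions are those recognised by finite stabilisation monoids (Section 3.1). We write $\chi_L$ for the function equal to $0$ on $L$ and to $\infty$ elsewhere.

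**Fact 2.1** ([Col09, Col13])**.** The regular cost functions are exactly those definable in cost monadic logic. Their class has the following properties.

1. It effectively contains $\chi_L$ for regular $L$, and the function counting the occurrences of a letter.
2. It is effectively closed under composition with morphisms, $\min$, $\max$, $\inf$-projection and $\sup$-projection.
3. The relation $\preccurlyeq$ is decidable on it.

Let $f$ be any function on $A^*$. A tuple $\bar X=(X_a)_{a\in A}$ of sets of positions *spells* a word over $A$: read from left to right the positions which belong to exactly one $X_a$, and write the corresponding letters. The logic $\mathcal L[f]$ extends cost monadic logic with positive atoms $f(\bar X)\le N$, in which $f$ is applied to the word spelled by $\bar X$.

The *domination problem* for $\mathcal L[f]$ asks, given an alphabet and two sentences over it, whether $[\![\psi]\!]\preccurlyeq[\![\varphi]\!]$. It depends only on the cost function of $f$. If $f$ is regular, it is decidable, by Fact 2.1 and induction on formulae. We call $\mathcal L[f]$ *enumerable* if the positive instances are recursively enumerable.

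### 2.2. Level sets and substitution

A function is *levelwise regular* if it is $\approx$-equivalent to one whose level sets are all regular languages. Regular cost functions are levelwise regular. The converse fails, even for functions which behave well under concatenation and iteration.

**Example 2.2.** Let $f(u)$ be the length of a shortest word over $\{a,b\}$ which is not a factor of $u$. Its level sets are regular, and
$$\max(f(u),f(v))\le f(uv)\le f(u)+f(v),\qquad f(u^n)\le 2f(u).$$
For the last inequality, the factors of $u^n$ of length $2f(u)$ either all occur in $uu$, or are fewer than $2f(u)$ in number.

Thus $f$ is bounded on the unfoldings of every $\sharp$-expression, although it is unbounded. This is impossible for a regular cost function [Col13, §4.4]. Yet, as far as concatenation is concerned, there are only two kinds of words: those of low value and those of high value.

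A *context* is a word $c$ over $A\cup\{\square\}$, with any number of *holes* $\square$. We write $c[u]$ for the result of filling every hole with $u$. Let $\bar A$ be a disjoint copy of $A$. For a word $w$ over $A\cup\{\square\}\cup\bar A$, let $c$ and $\bar u$ be its projections to $A\cup\{\square\}$ and to $\bar A$, and put
$$f^{\mathrm{sub}}(w)=f(c[u]).$$

### 2.3. The maximality theorems

**Theorem 2.3.** For a levelwise regular function $f$, the following are equivalent:

1. $f$ is a regular cost function;
2. domination is decidable for $\mathcal L[f]$;
3. $\mathcal L[f]$ is enumerable.

**Theorem 2.4.** For an arbitrary function $f$, the following are equivalent:

1. $f$ is a regular cost function;
2. domination is decidable for $\mathcal L[f^{\mathrm{sub}}]$;
3. $\mathcal L[f^{\mathrm{sub}}]$ is enumerable;
4. the syntactic monoid $\mathbf S_f$ of Section 3.2 is finite.

The hypothesis of Theorem 2.3 itself follows from a decidability requirement. The *fixed-bound problem* asks, given $\varphi,\psi$ and $n$, whether $[\![\varphi]\!](u)\le n$ implies $[\![\psi]\!](u)\le n$ for all $u$. For cost monadic logic it reduces to ordinary monadic logic.

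**Corollary 2.5.** Let $f$ be arbitrary. If the domination problem and the fixed-bound problem are both decidable for $\mathcal L[f]$, then $f$ is a regular cost function.

We also obtain a converse to the scheme of [Col13, §2.3].

**Corollary 2.6.** Let $\mathcal F$ be a class of cost functions with properties 1–3 of Fact 2.1. Assume that its members are levelwise regular, or that it is closed under $f\mapsto f^{\mathrm{sub}}$. Then $\mathcal F$ is the class of regular cost functions.

*Proof.* For $g\in\mathcal F$, the sentences of $\mathcal L[g]$ translate effectively into members of $\mathcal F$. Hence $\mathcal F$ contains the regular cost functions, and domination is decidable for $\mathcal L[g]$. Apply Theorem 2.3 or Theorem 2.4. ∎

## 3. The algebraic model: syntactic stabilisation monoids

### 3.1. Stabilisation monoids

A *stabilisation monoid* is an ordered monoid with a monotone map $\sharp$ from idempotents to idempotents such that
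$$e^\sharp\le e,\qquad (e^\sharp)^\sharp=e^\sharp,\qquad 1^\sharp=1,\qquad (ab)^\sharp=a(ba)^\sharp b.$$
The last equation, called *consistency*, is required whenever $ab$ and $ba$ are idempotent. It implies $e^\sharp=ee^\sharp=e^\sharp e$. Unlike [Col13], we allow infinite monoids.

We recall what we need from [Col13, §3.2, §3.3, §4.1]. Let $S$ be finite, let $h:A\to S$, and let $I\subseteq S$ be downward closed. An *$n$-computation* for $u$ is an ordered $S$-labelled tree whose leaves carry the $h$-images of the letters of $u$. Each inner node is of one of three kinds:

- *binary*: two children labelled $a,b$, and label $ab$;
- *idempotent*: between $2$ and $n$ children labelled by one idempotent $e$, and label $e$;
- *stabilisation*: more than $n$ children labelled by one idempotent $e$, and label $e^\sharp$.

Its *value* is the label of the root. Extra leaves labelled $1$ are harmless, and account for the empty word. In an *under-computation* (resp. *over-computation*) each label may be smaller (resp. greater) than prescribed. Under-computations remain valid when $n$ increases, and over-computations when $n$ decreases.

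Let $p\ge 3|S|$, and consider only trees of height at most $p$. Every word has an $n$-computation for every $n$. The two functions
$$u\mapsto\sup\{n+1: u\text{ has an }n\text{-computation of value in }I\},\tag{3.1}$$
$$u\mapsto\inf\{n: u\text{ has an }n\text{-computation of value outside }I\}\tag{3.2}$$
define the same cost function, independent of $p$, which is said to be *recognised* by $(S,h,I)$. One may also use over-computations in (3.1) and under-computations in (3.2).

Call an ordered monoid *$K$-separated* if, whenever $x\not\le y$, some monotone monoid morphism $\phi$ into an ordered monoid with at most $K$ elements satisfies $\phi(x)\not\le\phi(y)$.

**Theorem 3.1.** Let $S$ be a stabilisation monoid generated by a finite set under product and $\sharp$. If $S$ is $K$-separated for some $K$, then $S$ is finite.

The proof is in Section 3.4.

### 3.2. The syntactic monoid of a function

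Fix a non-principal ultrafilter on $\mathbb N$. An *internal* object (integer, word, context, tree, set, and so on) is a sequence of ordinary ones, taken modulo the ultrafilter. Operations and functions act coordinatewise, and first-order facts transfer by Łoś's theorem. An internal element of $\mathbb N\cup\{\infty\}$ is *small* if it is an ordinary integer, and *large* otherwise. We use two standard facts, both proved by choosing a sequence tending to infinity.

- **(N1)** An internal set of small integers has a small upper bound. Hence an internal property true of all large integers is true of some small positive integer.
- **(N2)** $f\preccurlyeq g$ if and only if $f(w)$ is small for every internal word $w$ such that $g(w)$ is small.

Fix a function $f$ on $A^*$, and a large integer $H$. Let $\mathbb W$ be the monoid of internal words over $A$. Write $w\rightsquigarrow w'$ for "if $f(w)$ is small, then so is $f(w')$". For $u,v\in\mathbb W$, define
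$$u\sqsubseteq v\quad\text{if}\quad c[u]\rightsquigarrow c[v]\ \text{ for every internal context } c.$$
Let $\sim$ be the associated equivalence. Thus $u\sqsubseteq v$ allows us to replace any internal family of disjoint occurrences of $u$ by $v$ while keeping $f$ small. We call this a *substitution*. Finitely many substitutions may be performed in succession.

Contexts compose, so $u\sqsubseteq v$ implies $d[u]\sqsubseteq d[v]$ for every internal context $d$. In particular, $\sqsubseteq$ is compatible with products and with internal powers. The *syntactic monoid* of $f$ is the ordered monoid $\mathbf S_f=\mathbb W/{\sim}$. Taking $d=\square^{m'-m}t^{2m-m'}$ gives
$$t\sim t^2\ \text{ and }\ m\le m'\le 2m\quad\Longrightarrow\quad t^m\sim t^{m'}.\tag{3.3}$$

Say that $f$ has *stable powers* if $t^m\sim t^{m'}$ whenever $t\sim t^2$ and $m,m'$ are large integers.

**Lemma 3.2.** If $f$ has stable powers, then $[t]^\sharp=[t^H]$ makes $\mathbf S_f$ a stabilisation monoid.

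*Proof.* The map is well defined and monotone, and fixes $1$. Since $2H$, $H^2$ and $H+1$ are large, $e^\sharp$ is idempotent, $(e^\sharp)^\sharp=e^\sharp$, and consistency follows from $(uv)^{H+1}=u(vu)^Hv$.

Let $t\sim t^2$, with $f(c[t^H])$ small. Then $f(c[t^m])\le m$ for all large $m$, hence for some small $m\ge1$. For this $m$ we have $t^m\sim t$, so $f(c[t])$ is small. Thus $e^\sharp\le e$. ∎

**Lemma 3.3.** If $f$ is levelwise regular, or if $\mathbf S_f$ is finite, then $f$ has stable powers.

*Proof.* Assume that the level sets are regular, and let $t\sim t^2$. For large $m$, the greatest $j$ with $j!\le m$ is large, and $[m,2m]$ contains a multiple of $j!$. By (3.3), it suffices to compare large exponents divisible by all small positive integers. The corresponding powers of $t$ have the same image in the syntactic monoid of every level set. They are therefore equivalent.

Assume now that $\mathbf S_f$ is finite, and choose an ordinary $\omega\geq 1$ such that all $\omega$-th powers are idempotent. Suppose that $t\sim t^2$ and $t^m\not\sim t^M$, with $m<M$ large. Say that $f(c[t^{\omega m}])=n_0$ is small and $f(c[t^{\omega M}])$ is large; the opposite case is identical. By transfer, there are ordinary $c_n,t_n$ and $n\le m_n<M_n<m_{n+1}$ such that
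$$f(c_n[t_n^{\omega m_n}])\le n_0,\qquad f(c_n[t_n^{\omega M_n}])\ge n.$$
For each ordinary $j$, the shifted sequences $(t_{n+j}^\omega)_n$, $(m_{n+j})_n$ and $(M_{n+j})_n$ define internal objects $s_j$, $k_j$ and $l_j$. They satisfy
$$s_j\sim s_j^2,\qquad k_j<l_j<k_{j+1},\qquad s_j^{k_j}\not\sim s_j^{l_j}.$$
By finiteness, there are $i<j$ with $s_i\sim s_j$ and $s_i^{k_i}\sim s_j^{k_j}$. For $s=s_i$, (3.3) gives
$$s^{l_i}=s^{k_i}s^{l_i-k_i}\sim s^{k_j+l_i-k_i}\sim s^{k_j}\sim s^{k_i},$$
a contradiction. ∎

**Theorem 3.4.** Assume that $f$ has stable powers, and that the stabilisation submonoid of $\mathbf S_f$ generated by the letters is finite. Then $f$ is a regular cost function.

### 3.3. Recognition: the proof of Theorem 3.4

A substitution puts the same word in every hole, whereas the nodes of a computation have varying degrees. The next lemma closes this gap. Fix $t\sim t^2$ and an internal context $c$. For an internal sequence $k=(k_s)$ of positive integers, let $c\langle k\rangle$ be $c$ with $t^{k_s}$ in its $s$-th hole.

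**Lemma 3.5.** If $f$ has stable powers, then $c[t^H]\rightsquigarrow c\langle k\rangle\rightsquigarrow c[t]$. The first arrow can be reversed if all $k_s$ are large, and the second if all $k_s$ are small.

*Proof.* If all $k_s$ are small, they take finitely many values by (N1). Finitely many reversible substitutions then lead from $c\langle k\rangle$ to $c[t]$.

Suppose that all $k_s$ are large. Their minimum $m$ and their maximum $M$ are large. In every hole, replace one factor $t^m$ by $t^M$. The exponents become $M+(k_s-m)$, with $k_s-m\le M$. Replace $k_s-m$ disjoint factors $t^2$ by $t$ in hole $s$, for all $s$ at once, and finally replace $t^M$ by $t^H$. These three substitutions are reversible. The same argument applies to any internal subset of the holes.

In general, for an internal integer $m$, let $k'(m)$ be $k$ with the entries $<m$ changed to $H$. Let $k''(m)$ be $k$ with the entries $\ge m$ changed to $H$.

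If $f(c[t^H])$ is small, the preceding paragraph gives $f(c\langle k'(m)\rangle)\le m$ for all large $m$, hence for a small $m$. The finitely many substitutions $t^H\sqsubseteq t^j$, for $1\le j<m$, then lead to $c\langle k\rangle$.

If $f(c\langle k\rangle)$ is small, we get in the same way $f(c\langle k''(m)\rangle)\le m$ for a small $m$. The substitutions $t^H\sqsubseteq t$ and $t^j\sim t$, for $1\le j<m$, lead to $c[t]$. ∎

*Proof of Theorem 3.4.* Let $S$ be the finite submonoid, and let $h$ send each letter to its class. Choose a representative $t_a\in\mathbb W$ of each $a\in S$. The set $I=\{a: f(t_a)\text{ is large}\}$ is downward closed. Put $p=3|S|$.

Consider an internal $n$-computation for $w\in\mathbb W$, of value $a$ and height at most $p$. We claim that
$$t_a\rightsquigarrow w\ \text{ if $n$ is small},\qquad w\rightsquigarrow t_a\ \text{ if $n$ is large}.\tag{3.4}$$
List from left to right the nodes of depth $j$ together with the leaves of smaller depth. Let $w_j$ be the concatenation of the representatives of their labels. Then $w_0=t_a$, and $w_p$ differs from $w$ by finitely many reversible substitutions.

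To pass from $w_j$ to $w_{j+1}$, sort the inner nodes of depth $j$ by their kind and by the labels involved. This gives finitely many internal families, which we treat in turn.

- Binary nodes replace $t_{bb'}$ by the equivalent word $t_bt_{b'}$.
- Idempotent nodes replace $t_e$ by powers $t_e^{k_s}$ with $k_s\le n$. By Lemma 3.5, smallness is always preserved backwards, and is preserved forwards if $n$ is small.
- Stabilisation nodes replace $t_{e^\sharp}\sim t_e^H$ by powers $t_e^{k_s}$ with $k_s>n$. Smallness is always preserved forwards, and is preserved backwards if $n$ is large.

This proves (3.4).

Let $g$ be the function (3.1). If $f(w)$ is small, no $n$-computation with $n$ large has its value in $I$, so $g(w)$ is small by (N1). If $f(w)$ is large, then for each small $n$ every $n$-computation has its value in $I$. Such a computation exists, so $g(w)$ is large. By (N2), $f\approx g$. ∎

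### 3.4. Finiteness: the proof of Theorem 3.1

Assume $K\ge2$, and put $\omega=K!$. By $K$-separation, $x^\omega$ is idempotent for all $x\in S$. Moreover, every finitely generated submonoid of $S$ is finite. Indeed, it has finitely many morphisms into monoids of size at most $K$, and they separate its elements.

Put $x^\dagger=(x^\omega)^\sharp$. Consistency, applied to $x$ and $y(xy)^{\omega-1}$, gives $(xy)^\dagger x=x(yx)^\dagger$. In particular $x^\dagger$ commutes with $x$. Therefore
$$\big(x(yx)^\dagger y\big)^\omega=\big((xy)^\dagger xy\big)^\omega=(xy)^\dagger.\tag{3.5}$$
We deduce a condition under which an inner stabilisation is redundant.

**Lemma 3.6.** If $g$ is idempotent and $(gqpg)^\omega\le g$, then $(pg^\sharp q)^\dagger=(pgq)^\dagger$.

*Proof.* The inequality $\le$ holds by monotonicity. For the converse, take $x=pg$ and $y=gq$ in (3.5). Since $(yx)^\dagger\le g^\sharp$, we get $(pgq)^\dagger\le(pg^\sharp q)^\omega$. Apply $\sharp$ to both sides. ∎

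Suppose that $S$ is infinite. We shall find a redundant stabilisation in an expression chosen to be minimal.

*Ranks.* Let $\Gamma_0$ be the finite set of generators. Let $S_r$ be the submonoid generated by $\Gamma_0\cup\dots\cup\Gamma_r$, and let
$$\Gamma_{r+1}=\{x^\dagger:x\in S_r\}\setminus S_r.$$
All these sets are finite. For $r\ge1$, $\Gamma_r$ is non-empty, since $S$ is infinite. We use $\Gamma=\bigcup_r\Gamma_r$ as an alphabet, the letters of $\Gamma_r$ having *rank* $r$. The value in $S$ of a word $u\in\Gamma^*$ is written $\pi(u)$.

For $y\in\Gamma_{r+1}$, choose a word $V(y)$ over the letters of rank at most $r$ such that $\pi(V(y))^\dagger=y$, with as few occurrences of letters of rank $r$ as possible. If $r\ge1$, there is at least one such occurrence. Let $E(y)=V(y)^\omega$, so that $y=\pi(E(y))^\sharp$. The rewriting rules
$$y\ \to\ E(y)\,y\,E(y)$$
preserve values.

Say that $u$ *occurs in* $v$ if $u$ is a factor of a word obtained from $v$ by zero or more rewriting steps. This relation is transitive, and implies $\pi(v)\in S\pi(u)S$. If a letter $z\neq y$ occurs in the letter $y$, then $E(y)$ rewrites to a word $azb$ whose letters all have smaller rank than $y$.

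*A minimal set.* Call $X\subseteq\Gamma^*$ *closed* if it contains every word which occurs in one of its members. A closed set containing infinitely many letters contains a letter of each positive rank. Since each $\Gamma_r$ is finite, this property passes to intersections of chains. By Zorn's lemma, there is a minimal closed set $X$ containing infinitely many letters.

For $u\in X$, the members of $X$ in which $u$ does not occur form a smaller closed set. Hence
$$\text{every }u\in X\text{ occurs in all but finitely many letters of }X.\tag{3.6}$$

Let $z\in X$ be a letter of positive rank, so that $z$ is idempotent in $S$. A *loop at $z$* is a member of $X$ of the form $zuz$.

**Lemma 3.7.** There is a finite set $F_z$ of loops at $z$ such that the value of every loop at $z$ is below the value of a non-empty product of members of $F_z$.

*Proof.* By (3.6), choose $r$, at least the rank of $z$, such that $z$ occurs in all letters of $X$ of rank greater than $r$. The loops which use only ranks at most $r$ have finitely many values. Put one loop for each value in $F_z$.

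Any other loop has the form $zu_1yu_2z$, where $y$ has maximal rank, greater than $r$. Rewrite $E(y)$ to $azb$ as above. The loop then rewrites to $zu_1(azb)y(azb)u_2z$, so $zu_1az$ and $zbu_2z$ are loops. Since $y\le\pi(azb)$,
$$\pi(zu_1yu_2z)\le\pi(zu_1az)\,\pi(zbu_2z).$$
Conclude by induction on the maximal rank and on the number of occurrences of that rank. ∎

*The contradiction.* Using (3.6), choose letters $z_0,\dots,z_K\in X$ of positive rank such that $z_j$ and all members of $F_{z_j}$ occur in $z_{j+1}$. Choose $r$, greater than their ranks, such that they all occur in every letter of $X$ of rank $r$.

Take a letter $y\in X$ of rank $r+1$, and write $V(y)=psq$, where $s$ is a letter of rank $r$. Then $s\in X$, and $s=g^\sharp$ for $g=\pi(E(s))$. Omitting $\pi$ from now on, we claim that
$$(gqpg)^\omega\le g.\tag{3.7}$$

It suffices to check this under each monotone morphism $\phi$ into a monoid $M$ with at most $K$ elements. The elements $\phi(z_0),\dots,\phi(z_K)$ descend in Green's $\mathcal J$-order. So, for some $z=z_j$, the elements $e=\phi(z)$ and $\phi(z_{j+1})$ are $\mathcal J$-equivalent.

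The image of a member of $F_z$ lies in $eMe$, and lies between these two elements in the $\mathcal J$-order. As $M$ is finite, it belongs to the maximal subgroup $G$ at $e$. By Lemma 3.7, the image of *every* loop at $z$ is below an element of $G$.

Rewrite $E(s)$ to $azb$, so that $g=azb$ in $S$. The word $E(s)E(s)$ occurs in $s$, so $zbaz$ is a loop. The word $sqps$ occurs in $y$, so $zbqpaz$ is a loop. The image of $x=(zbqpaz)(zbaz)$ is thus below an element of $G$, whence $\phi(x^\omega)\le e$. In $S$,
$$(gqpg)^\omega=(gqpg)^\omega g=a\,x^\omega\,b.$$
The image of this element is below $\phi(azb)=\phi(g)$. This proves (3.7).

By Lemma 3.6, $y=(p\,E(s)\,q)^\dagger$. But the word $pE(s)q$ has fewer letters of rank $r$ than $V(y)$. This contradiction proves Theorem 3.1. ∎

## 4. From decidability to regularity

### 4.1. Rules

A *rule* is a pair $(X,Y)$ of finite subsets of $\mathbb W$. A set $Z\subseteq\mathbb W$ *obeys* it if $X\subseteq Z$ implies $Y\cap Z\ne\emptyset$. Given an ordinary $k\ge2$ and internal words $p_1,\dots,p_k,q_1,\dots,q_k$, put
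$$D=\{p_iq_i:1\le i\le k\},\qquad U=\{p_iq_j:1\le i<j\le k\}.$$
We call $(D,U)$ a *$k$-rule of the first kind*, and $(U,D)$ a *$k$-rule of the second kind*. The *residuals* of $Z$ are the sets $\{q:pq\in Z\}$, for $p\in\mathbb W$.

**Lemma 4.1.** A set $Z$ which obeys all $k$-rules has fewer than $4^k$ residuals.

*Proof.* Otherwise, let $P_0$ consist of $4^k$ words with distinct residuals. For $i=1,\dots,2k$, choose $q_i$ such that the test $pq_i\in Z$ splits $P_{i-1}$ into two non-empty parts. Let $P_i$ be a largest part, and take $p_i$ in the other one. For $j>i$, exactly one of $p_iq_i$ and $p_jq_i$ belongs to $Z$.

Keep $k$ indices for which $p_iq_i\in Z$ has the same truth value, and reverse their order. Then one of $D,U$ is contained in $Z$ and the other is disjoint from it. ∎

### 4.2. Tilings, one test at a time

A *tiling instance* consists of a finite set $T$ of tiles, a relation $C\subseteq T^2$, and a regular set of *candidates*. A candidate is a list of at least two non-empty rows of tiles, written with separators. It is a *solution* if its rows have equal lengths and vertically adjacent tiles are related by $C$.

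The instances without a solution are not recursively enumerable. Indeed, let each row describe one step of a Turing machine, a tile giving the content of a tape cell before and after the step. Solutions can then be made to describe halting runs.

In a candidate, a *link* is a pair $(x,y)$ of cells, with $y$ in the row following that of $x$, whose tiles are related by $C$. A *question* is either a cell $x$ outside the last row, *answered* by the links $(x,\cdot)$, or a cell $y$ outside the first row, answered by the links $(\cdot,y)$. A cell of a middle row thus gives two questions. A *conflict* is a pair of distinct links $(x,y)$, $(x',y')$ between the same two rows, with $x\le x'$ and $y\ge y'$.

A set of links which answers all questions and has no conflict gives increasing bijections between consecutive rows. Consequently:

> (∗) In a candidate which is not a solution, every set of links answering all questions contains a conflict.

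In a *decorated* candidate, each cell $x$ is followed by four words $p(x),q(x),p'(x),q'(x)$ over $A$, with separators. The two *tests* of a link $(x,y)$ are the words $p(x)q(y)$ and $p'(x)q'(y)$. Each is a subsequence of the decorated candidate, and can therefore be spelled by set variables. The tests of a conflict are those of its two links.

Given a solution of width $d$ and a $k$-rule with $k\ge d$, the *canonical decoration* puts $p_i,q_i,p_{d+1-i},q_{d+1-i}$ on the cells of column $i$. A link between different columns then has a test in $U$. Since two vertical links never form a conflict, we have:

> (∗∗) In the canonical decoration, every question has an answer with both tests in $D$, and every conflict has a test in $U$.

**Proposition 4.2.** If $\mathcal L[g]$ is enumerable, then the set $Z=\{w: g(w)\text{ is small}\}$ of internal words has finitely many residuals.

*Proof.* Otherwise, by Lemma 4.1, $Z$ violates $k$-rules of one fixed kind for arbitrarily big $k$. For a property $P$ of words, consider the following statements about a decorated candidate.

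- $\mathrm{Tot}(P)$: every question has an answer both of whose tests satisfy $P$.
- $\mathrm{Sep}(P)$: every conflict has a test satisfying $P$.

By (∗), $\mathrm{Tot}(P)\wedge\mathrm{Sep}(\neg P)$ can hold only in a solution. Let $P_N$ be the property $g\le N$. Given a tiling instance, define
$$\begin{array}{lll}\varphi=\mathrm{Tot}(P_N),&\quad\psi=\neg\mathrm{Sep}(\neg P_N)&\quad\text{for the first kind},\\ \varphi=\mathrm{Sep}(P_N),&\quad\psi=\neg\mathrm{Tot}(\neg P_N)&\quad\text{for the second kind},\end{array}\tag{4.1}$$
where $\varphi$ also checks that the input is well formed. The atom $P_N$ occurs positively, so these are sentences of $\mathcal L[g]$.

If there is no solution, then $\varphi$ implies $\psi$ for every value of $N$, so $[\![\psi]\!]\le[\![\varphi]\!]$. If there is a solution, decorate it canonically using a violated rule. By (∗∗), on this internal word $[\![\varphi]\!]$ is small and $[\![\psi]\!]$ is large. Hence $[\![\psi]\!]\preccurlyeq[\![\varphi]\!]$ holds exactly when there is no solution. This contradicts enumerability. ∎

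### 4.3. Tilings, many tests at a time

Proposition 4.2 gives no information on Example 2.2. To see all of $\mathbf S_f$, we must perform unboundedly many tests within a single evaluation of $f$.

A *menu sequence* $\mathbf Z=(Z_1,\dots,Z_\ell)$ is a sequence of non-empty finite sets of words. Its *cost* is $\sup\{f(z_1\cdots z_\ell):z_s\in Z_s\}$. An internal menu sequence is *cheap* if its cost is small.

A rule $(X,Y)$ is *admissible* if the following holds for every cheap $\mathbf Z$. There is an internal choice of words $y_s\in Y$, one for each $s$ with $X\subseteq Z_s$, such that adding each $y_s$ to $Z_s$ leaves the sequence cheap.

**Proposition 4.3.** If the level sets of $f$ are regular and $\mathcal L[f]$ is enumerable, then, for some $k$, all $k$-rules are admissible.

The difficulty is that the answer given at one place may now depend on the questions asked elsewhere. We overcome it by repeating each candidate, so that all its questions can be asked together.

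A *board* is a sequence of *groups*. Group $s$ consists of a non-empty list of words $Z_s$, followed by a list of decorated candidates, called its *copies*. The copies need not be equal. A group is *active* if it has at least one copy. Written with separators, boards form a regular language.

Let $z=(z_s)$ be a family of words indexed by the active groups. Let $\mathrm{cost}(z)$ be the cost of the menu sequence of the board after each $z_s$ has been added to $Z_s$. For a property $P$ of such families, we redefine our two statements.

- $\mathrm{Tot}(P)$: for every choice of one question in each copy, there is a choice of one answer to each, such that $P(z)$ holds whenever each $z_s$ is a test of one of the answers chosen in group $s$.
- $\mathrm{Sep}(P)$: for every choice of one conflict in each active group, $P(z)$ holds for some $z$ in which each $z_s$ is a test of the chosen conflict.

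**Lemma 4.4.** Let $\mu$ be a morphism from $A^*$ into a monoid with $m$ elements, and assume that $P(z)$ depends only on the family $(\mu(z_s))$. Assume that each active group has more than $B(m)=2^{m^2}2^{2^{m^2}}$ copies. If $\mathrm{Tot}(P)$ and $\mathrm{Sep}(\neg P)$ both hold, then some copy is a solution.

*Proof.* Suppose that no copy is a solution. The *type* of a link is the pair of $\mu$-images of its tests. The type of a question is the set of types of its answers. The type of a copy is the set of types of its questions.

In each active group $s$, at least $2^{m^2}$ copies share the same type. Let $C_s$ be one of them. There are enough of these copies to ask a question of each type occurring in $C_s$, one per copy. Do so, and ask arbitrary questions in the other copies. Take the answers given by $\mathrm{Tot}(P)$, and let $\Theta_s$ be the set of their types in group $s$.

The links of $C_s$ whose type is in $\Theta_s$ answer all questions of $C_s$. By (∗), they contain a conflict. Apply $\mathrm{Sep}(\neg P)$ to these conflicts, and obtain a family $z$ violating $P$. Each $z_s$ has the same $\mu$-image as a test $z'_s$ of an answer chosen in group $s$. But $P(z')$ holds, a contradiction. ∎

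*Proof of Proposition 4.3.* Suppose not. Then there are inadmissible $k$-rules of one fixed kind for arbitrarily big $k$. Let $P_N(z)$ be $\mathrm{cost}(z)\le N$. Given a tiling instance, define $\varphi$ and $\psi$ over boards by (4.1), and put
$$\psi'=\psi\ \vee\ \text{“some active group has at most $N$ copies”}.$$

These are sentences of $\mathcal L[f]$. A choice of one question, answer, conflict or test in each copy or group is represented by a tuple of sets of positions. The property $P_N$ says that, whenever one selects in each group either an entry of $Z_s$ or the test $z_s$, the selected letters spell a word with $f\le N$. It occurs positively in $\varphi$ and $\psi'$.

*Assume that there is no solution.* Let $\varphi$ hold for $N=n$, and let $m$ be the size of the syntactic monoid of $\{u:f(u)\le n\}$. Apply Lemma 4.4 to $P_n$ for the first kind, and to $\neg P_n$ for the second. Either $\psi$ holds for $N=n$, or some active group has at most $B(m)$ copies. So $\psi'$ holds for $N=\max(n,B(m))$. Thus $[\![\psi']\!]\preccurlyeq[\![\varphi]\!]$.

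*Assume that there is a solution.* Take an inadmissible $k$-rule $(X,Y)$ of our kind, with $k$ at least the width of the solution. Take a cheap $\mathbf Z$ witnessing inadmissibility, of cost $n_0$. Form the internal board with menus $Z_s$ in which group $s$ has $H$ copies of the canonical decoration if $X\subseteq Z_s$, and none otherwise.

For an internal family $z$, $\mathrm{cost}(z)=n_0$ if all $z_s$ are in $X$, and $\mathrm{cost}(z)$ is large if all $z_s$ are in $Y$. By (∗∗), the choices in $\mathrm{Tot}$ can be made so that all $z_s$ lie in $D$, and those in $\mathrm{Sep}$ so that all $z_s$ lie in $U$. For either kind, $\varphi$ therefore holds for $N=n_0$, while $\psi'$ fails for every small $N$. Thus $[\![\psi']\!]\not\preccurlyeq[\![\varphi]\!]$.

Again, this contradicts enumerability. ∎

### 4.4. Maximality: the proof of Theorem 2.3

**Proposition 4.5.** If all $k$-rules are admissible, then $\mathbf S_f$ is $K$-separated for $K=(4^k)^{4^k}$.

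*Proof.* Let $\mathcal R$ consist of the $k$-rules, together with the rules $(\{x\},\{y\})$ for $x\sqsubseteq y$. The latter are admissible too. Indeed, every internal selection from the enlarged menus arises from a selection from the old menus by one substitution, and (N1) applies.

Let $u\not\sqsubseteq v$. We claim that some set $Z\subseteq\mathbb W$ obeys $\mathcal R$, contains $u$ and omits $v$. Otherwise, by propositional compactness, there is a finite $\mathcal R_0\subseteq\mathcal R$ such that every set which obeys $\mathcal R_0$ and contains $u$ also contains $v$. Let $r$ be the number of words mentioned in $\mathcal R_0$.

Choose an internal context $c=x_0\square x_1\cdots\square x_\ell$ with $f(c[u])$ small and $f(c[v])$ large. The menu sequence
$$\{x_0\},\{u\},\{x_1\},\dots,\{u\},\{x_\ell\}$$
is cheap. In one *round*, enlarge it using each rule of $\mathcal R_0$ in turn. After $r+1$ rounds, it is still cheap.

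Each menu grows at most $r$ times, so it stays unchanged during some round. At that time it obeys $\mathcal R_0$. Hence all menus which started as $\{u\}$ end up containing $v$. Then $f(c[v])$ is small, a contradiction. The claim is proved.

By Lemma 4.1, $Z$ has fewer than $4^k$ residuals. Its usual syntactic preorder, defined by $w\le_Z w'$ if $xwy\in Z$ implies $xw'y\in Z$ for all $x,y$, therefore has at most $K$ classes. As $Z$ is upward closed for $\sqsubseteq$, the relation $w\sqsubseteq w'$ implies $w\le_Z w'$. We obtain a monotone morphism from $\mathbf S_f$ onto an ordered monoid with at most $K$ elements. Finally, $u\not\le_Z v$. ∎

*Proof of Theorem 2.3.* The implication (1)⇒(2) was noted in Section 2.1, and (2)⇒(3) is clear. Assume (3), and choose a representative of $f$ with regular level sets. By Lemmas 3.3 and 3.2, $f$ has stable powers and $\mathbf S_f$ is a stabilisation monoid. By Propositions 4.3 and 4.5, it is $K$-separated for some $K$. By Theorem 3.1, the letters generate a finite stabilisation submonoid. By Theorem 3.4, $f$ is regular. ∎

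*Proof of Corollary 2.5.* Fix $n$, and let $L=\{u:f(u)\le n\}$. The sentences used in Proposition 4.2 for $g=\chi_L$ contain no cardinality atom. Domination between them is plain implication, which is an instance of the fixed-bound problem for $\mathcal L[f]$ at $n$. The proof of that proposition thus shows that $L$ has finitely many residuals. So all level sets are regular, and Theorem 2.3 applies. ∎

### 4.5. Substitution: the proof of Theorem 2.4

(2)⇒(3) is clear.

(3)⇒(4). Apply Proposition 4.2 to $g=f^{\mathrm{sub}}$. Since $g(\bar u c)=f(c[u])$, the residual of $\bar u$ determines the $\sim$-class of $u$.

(4)⇒(1) follows from Lemma 3.3 and Theorem 3.4.

(1)⇒(2). It suffices to show that $f^{\mathrm{sub}}$ is regular. Let $(S,h,I)$ recognise $f$, and put $p=3|S|$. For $a\in S$, let $g_a$ be recognised by $(S,h,\{b:b\not\ge a\})$. Let $f_a$ be the function on contexts recognised by $(S,h_a,I)$, where $h_a$ extends $h$ by $\square\mapsto a$. By Fact 2.1, we need only prove
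$$f(c[u])\approx\min_{a\in S}\max\big(f_a(c),g_a(u)\big).$$
We use (N2). Let $c$ and $u$ be internal.

Suppose that $f_a(c)$ and $g_a(u)$ are small. For some small $n$, there are $n$-under-computations of height at most $p$ for $c$, of value outside $I$, and for $u$, of value at least $a$. Graft the second at each hole of the first, lowering its root to the label of that leaf. The result is an $n$-under-computation for $c[u]$, of height at most $2p$ and of value outside $I$. So $f(c[u])$ is small.

Conversely, suppose that $f(c[u])$ is small. Choose internally, for each $n$, an $n$-computation for $u$ of height at most $p$. Some value $a$ is obtained for infinitely many small $n$, hence also for a large $n$ by (N1). In particular $g_a(u)$ is small.

If $f_a(c)$ were large, then $c$ would have an $n'$-computation of height at most $p$ and of value in $I$, with $n'$ large. Grafting would give a $\min(n,n')$-over-computation for $c[u]$, of height at most $2p$ and of value in $I$. This would make $f(c[u])$ large. So $f_a(c)$ is small. ∎

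### 4.6. Infinite words

Over $\omega$-words, set variables may spell finite or infinite words. We therefore let $f$ be defined on $A^*\cup A^\omega$. A subset of $A^*\cup A^\omega$ is *regular* if its finite part is regular and its infinite part is $\omega$-regular.

**Theorem 4.6.** Assume that the level sets of $f$ are regular. Then the following are equivalent:

1. $f$ is definable in cost monadic logic, up to $\approx$;
2. domination is decidable for $\mathcal L[f]$ over $\omega$-words;
3. $\mathcal L[f]$ is enumerable over $\omega$-words.

*Proof.* Domination is decidable for cost monadic logic over $\omega$-words (see [VB11, KV12]). This gives (1)⇒(2), and (2)⇒(3) is clear. Assume (3).

Keep $\mathbb W$ as before, but allow contexts, menu sequences and boards to have length $\omega$. Each group remains finite, and finite boards are padded with a dummy letter. For each level set, Büchi's congruence provides a morphism $\mu$ into a finite monoid such that membership of a finite or infinite product $z_1z_2\cdots$ depends only on $(\mu(z_s))$. This is the only property of level sets used in Lemma 3.3 and in Sections 4.3 and 4.4. Those proofs thus show that $f$ has stable powers, and that the letters generate a finite stabilisation submonoid $S$ of $\mathbf S_f$.

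Lemma 3.5 used the finiteness of $c$ once, to take the maximum of a sequence of large exponents $k_s$. Instead, choose a large $j$ with $j!\le\min_s k_s$. One reversible substitution of $t^2$ for $t$ rounds every $k_s$ up to a multiple of $j!$. All the resulting powers have the same image as $t^{j!}$ under every morphism $\mu$, and $t^{j!}\sim t^H$. So the lemma still holds.

The proof of Theorem 3.4 now shows that $f$ is regular on finite words. Moreover, the proof of (3.4) applies, layer by layer, to an internal sequence of trees. Namely, let $u_i$ have an $n_i$-computation of height at most $p=3|S|$ and of value $a_i$, for $i\ge0$. Then
$$t_{a_0}t_{a_1}\cdots\rightsquigarrow u_0u_1\cdots\ \text{ if all $n_i$ are small},\qquad u_0u_1\cdots\rightsquigarrow t_{a_0}t_{a_1}\cdots\ \text{ if all $n_i$ are large}.\tag{4.2}$$

Let $g_a(u)$ be the least $n$ for which $u$ has an $n$-computation of height at most $p$ and of value at least $a$. By (3.2), this is a regular cost function. Call $(a,b)\in S^2$ *good* if $f(t_at_bt_b\cdots)$ is small. For $w\in A^\omega$, put
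$$g(w)=\min_{(a,b)\text{ good}}\ \ \inf_{w=u_0u_1\cdots}\ \max\Big(g_a(u_0),\ \sup_{i\ge1}g_b(u_i)\Big),$$
where the factors are finite and non-empty. By Fact 2.1, $g$ is definable in cost monadic logic up to $\approx$.

Let $w$ be an internal $\omega$-word. If $g(w)$ is small, then finitely many substitutions, followed by the first half of (4.2), show that $f(w)$ is small.

Conversely, let $f(w)$ be small, and let $n$ be a large integer. Ramsey's theorem, transferred, gives a factorisation of $w$ in which all $u_i$ with $i\ge1$ have $n$-computations of height at most $p$ with one value $b$. Let $a$ be the value of such a computation for $u_0$. By the second half of (4.2), $(a,b)$ is good, so $g(w)\le n$. This holds for every large $n$, so $g(w)$ is small. Hence $f\approx g$ on $A^\omega$. ∎

## 5. On the role of level sets

Regularity of the level sets entered the proof of Theorem 2.3 twice. It gave stable powers, and it bounded the number of types in Lemma 4.4. Corollary 2.5 shows that it is forced whenever questions about a fixed bound are decidable. Theorem 2.4 shows that it can be traded for substitution.

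We have not settled the case in which neither assumption is made. A test case is the function mapping $a^{n_1}b\cdots a^{n_\ell}ba^n$ to the least $N$ such that, for every $m$, at most $(m+2)^N$ of the $n_i$ are at most $m$. It is not regular, since the contexts $(\square b)^\ell$ distinguish large powers of $a$. We do not know whether its logic has decidable domination.

Our results do determine what such an exception would have to give up. Any proper extension of cost monadic logic by a predicate $f\le N$ with decidable domination has an undecidable fixed-bound problem, and its domination problem becomes undecidable once substitution is allowed.
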